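\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{df}[thm]{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rE}{\mathrm{E}}
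\newcommand{\rL}{\mathrm{L}}
\newcommand{\core}{\mathrm{c}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\dpr}{^{\prime\prime}}

\begin{document}

\title[Free independence and irreducibility in ultraproducts]{Free independence and irreducibility \\ in ultraproduct von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all inclusions $\cN \subset \cM$ of Ocneanu ultraproducts for which the free independence theorem of Popa and of Houdayer--Isono holds. When $\cN$ is of type ${\rm III}$, any two separable subalgebras of $\cM$ can be made free by a unitary of $\cN$ if and only if $\cN' \cap \cM = \C 1$. No assumption on the centralizer or on the bicentralizer of the state is needed. For the ultrapower of an irreducible type ${\rm III}$ subfactor $N \subset M$ with expectation, this happens exactly when the relative flow of weights is periodic or trivial. If the period is $L$, there are free semicircular elements with modular spectrum in $[-L, L]$, and this bound is optimal when $N$ is of type ${\rm III_1}$. In particular, free independence holds for every faithful normal state on every factor of type ${\rm III}_\lambda$, $0 < \lambda \leq 1$. We also obtain the relative Dixmier property for these inclusions and a criterion for asymptotic freeness that applies to arbitrary diffuse subalgebras.
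\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Popa proved in \cite{Po95} that two separable subalgebras of an ultraproduct ${\rm II_1}$ factor become free once one of them is conjugated by a suitable unitary. Houdayer and Isono \cite[Theorem A]{HI14} extended this to non-tracial states. They consider a factor $M$ that is not of type ${\rm I}$, a faithful normal state $\varphi$, and a subalgebra $Q$ of the {\em centralizer} $M^\varphi$ with $Q' \cap M = \C 1$. For any two modular invariant subalgebras $P_1, P_2 \subset M^\omega$ with separable predual, they find $v \in \cU(Q^\omega)$ such that $P_1$ and $vP_2v^*$ are $\ast$-free for $\varphi^\omega$.

Later work replaced the centralizer by the asymptotic centralizer. Houdayer and Marrakchi \cite[Theorem A]{HM25} showed that a diffuse separable $(M, \varphi)$ is free from a Haar unitary in the centralizer of an ultrapower state if and only if the bicentralizer of $\varphi$ is trivial (see also \cite{Is25}). By their solution of Connes' bicentralizer problem \cite{HM26}, this covers all faithful normal states on type ${\rm III_1}$ factors. On a factor of type ${\rm III}_\lambda$ with $0 < \lambda < 1$, it covers only the $\frac{2\pi}{|\log \lambda|}$-periodic states. For an inclusion, the relative bicentralizer of \cite{AHHM18} is an obstruction in the same way, and it can be non-trivial for every state.

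In this paper, we let $Q$ be any modular invariant subalgebra, we allow non-constant sequences, and we find the exact condition under which the conclusion of \cite[Theorem A]{HI14} holds. Irreducibility in the ultraproduct is obviously necessary. In type ${\rm III}$, it turns out to be sufficient. Throughout, $\omega$ is a non-principal ultrafilter on $\N$, and a von Neumann subalgebra is called {\em invariant} if the modular automorphism group of the given state leaves it globally invariant.

\begin{letterthm}\label{thmA}
For every $n \in \N$, let $M_n$ be any von Neumann algebra with a faithful normal state $\varphi_n$ and let $N_n \subset M_n$ be any invariant subalgebra. Put $(\cM, \varphi^\omega) = (M_n, \varphi_n)^\omega$ and $\cN = (N_n, \varphi_n)^\omega$, and assume that $\cM \neq \C 1$. The following conditions are equivalent.
\begin{enumerate}
\item For all von Neumann subalgebras $P_1, P_2 \subset \cM$ with separable predual, there is $v \in \cU(\cN)$ such that $P_1$ and $vP_2v^*$ are $\ast$-free with respect to $\varphi^\omega$.
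\item For every von Neumann subalgebra $P \subset \cM$ with separable predual, there is a Haar unitary in $\cN$ that is $\ast$-free from $P$ with respect to $\varphi^\omega$.
\item $\cN' \cap \cM = \C 1$, and either $\cN$ is of type ${\rm III}$, or $\cN$ is of type ${\rm II_1}$ and $\cN \subset \cM^{\varphi^\omega}$.
\end{enumerate}
\end{letterthm}

For ultrapowers, the answer can be read from the original inclusion. Let $\core(M)$ be the continuous core of $M$ and $\theta$ the dual action. The {\em relative flow of weights} of $N \subset M$ is the restriction of $\theta$ to $N' \cap \core(M)$. If this flow is not faithful, we call {\em period} the number
$$L = \inf \left\{ p > 0 : \theta_p = \id \text{ on } N' \cap \core(M) \right\} \in [0, +\infty).$$

\begin{letterthm}\label{thmB}
Let $M \neq \C 1$ be any von Neumann algebra with a faithful normal state $\varphi$ and let $N \subset M$ be any invariant subalgebra. Then $N^\omega \subset M^\omega$ satisfies the conditions of Theorem~\ref{thmA} if and only if $N' \cap M = \C 1$ and one of the following holds.
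\begin{itemize}
\item[(a)] $N$ is of type ${\rm II_1}$ and $N \subset M^\varphi$.
\item[(b)] The relative flow of weights of $N \subset M$ is not faithful.
\end{itemize}
In case {\rm (b)}, let $L$ be the period. Then every $P \subset M^\omega$ with separable predual is free from a standard semicircular element of $N^\omega(\sigma^{\varphi^\omega}, [-L, L])$. If $N$ is of type ${\rm III_1}$, then $L$ cannot be replaced by any smaller number.
\end{letterthm}

Case (a) is the theorem of Houdayer and Isono. Condition (b) does not involve the state. When $N = M$, it says that $M$ is of type ${\rm III}_\lambda$ with $0 < \lambda \leq 1$. Thus free independence holds for {\em every} faithful normal state on such a factor, and for no state on a factor of type ${\rm III_0}$ or ${\rm II_\infty}$.

For another example, let $N$ be a type ${\rm III_1}$ factor, let $\Gamma < \R$ be countable and put $M = N \rtimes_{\sigma^\varphi} \Gamma$. Then $N' \cap \core(M) \cong \rL(\Gamma)$ is generated by eigenvectors of $\theta$, whose eigenvalues form the group $\Gamma$. So free independence holds if and only if $\Gamma$ is cyclic. For $\Gamma \cong \Z$, and likewise for non-periodic states in type ${\rm III}_\lambda$, the free unitaries cannot be taken in the centralizer of $\varphi^\omega$ (see Remark \ref{final}).

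As in \cite{Po95, HI14}, free independence gives averaging in the uniform norm. The next result extends \cite[Theorem C]{HI14}.

\begin{lettercor}\label{corC}
In the setting of Theorem \ref{thmA}, assume that $\cN$ is of type ${\rm III}$ and that $\cN' \cap \cM = \C 1$. Then $\cN \subset \cM$ has the relative Dixmier property. More precisely, for every $x \in \cM$ there is $v \in \cU(\cN)$ such that
$$\Big\| \frac1m \sum_{k = 1}^m v^k x v^{-k} - \varphi^\omega(x) 1 \Big\|_\infty \leq \frac{3}{\sqrt m} \, \|x - \varphi^\omega(x)1\|_\infty, \quad \forall m \geq 1.$$
\end{lettercor}

The flow of weights appears in Theorem \ref{thmB} only because the unitaries must define elements of the Ocneanu ultrapower. If one asks just for convergence of moments, then every irreducible type ${\rm III}$ subfactor with expectation will do, including those of type ${\rm III_0}$. In that setting there is also a criterion that needs no expectation.

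\begin{letterthm}\label{thmD}
Let $M$ be any von Neumann algebra with a faithful normal state $\varphi$ and let $N \subset M$ be any diffuse von Neumann subalgebra. The following conditions are equivalent.
\begin{enumerate}
\item There is a net in $\cU(N)$ whose mixed $\ast$-moments with the elements of $M$ converge to those of a Haar unitary that is $\ast$-free from $(M, \varphi)$.
\item The map $x \mapsto \varphi(x)1$ is a pointwise $\sigma$-weak limit of convex combinations of the maps $M \to M : x \mapsto \frac12 (u^*xu + uxu^*)$, where $u \in \cU(N)$.
\end{enumerate}
If there is a faithful normal conditional expectation $\rE : M \to N$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $N' \cap M = \C 1$, $\varphi \circ \rE = \varphi$, and either $N$ is of type ${\rm III}$ or $N \subset M^\varphi$.
\end{enumerate}
\end{letterthm}

The proofs do not use the incremental patching method of \cite{Po95, Po13, HI14}. They have three steps.

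The {\bf first step} (Section \ref{clt}) is a central limit theorem. If $x \mapsto \varphi(x)1$ is a limit of averages of maps $x \mapsto axa$ with $a = a^*$, then suitable random sums of the elements $a$ are almost semicircular and almost free from $M$. No commutation between $a$ and $\varphi$ is required. The moment computation is in the spirit of Speicher's central limit theorem \cite{Sp92} and Biane's permutation model \cite{Bi95}.

The {\bf second step} (Proposition \ref{periodic}) produces such averages, with modular spectrum controlled by $L$, when the relative flow of weights has period $L$. It uses Marrakchi's formula for the relative bicentralizer (Theorem \ref{bicentralizer}). For subfactors of type ${\rm III}_\lambda$ with $\lambda < 1$, this formula is proved in \cite{Ma25}. For subfactors of type ${\rm III_1}$, we rely on the recent preprints \cite{OA26a, Zh26}. The formula is used nowhere else, and Theorem \ref{thmD} is independent of it.

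The {\bf third step} (Proposition \ref{faithful} and Lemma \ref{saturation}) shows that a faithful relative flow of weights gives a non-trivial relative commutant in the ultraproduct.

\section{Preliminaries}

All von Neumann algebras under study are $\sigma$-finite and all subalgebras are unital. In this section, $\varphi$ is a faithful normal state on $M$ and $\|x\|_\varphi = \varphi(x^*x)^{1/2}$. If $N \subset M$ is invariant, $\rE_N$ denotes the $\varphi$-preserving conditional expectation onto $N$. Our general reference is \cite{Ta03}.

\subsection*{Spectral subspaces}

For $R \geq 0$, we abbreviate $M[R] = M(\sigma^\varphi, [-R, R])$. It consists of the $x \in M$ for which $t \mapsto \sigma_t^\varphi(x)$ extends to an entire function of exponential type at most $R$. These spaces are self-adjoint, their union is $\sigma$-weakly dense, and $M[R] M[R'] \subset M[R + R']$. For $a \in \Ball(M[R])$, Bernstein's inequality and \cite[Lemma 4.13]{AH12} give
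\begin{equation}\label{bernstein}
\|\sigma_t^\varphi(a) - a\|_\infty \leq R|t| \quad \text{and} \quad \varphi(a^*xa) \leq \kappa(R) \varphi(x), \quad \forall t \in \R, \ \forall x \in M_+,
\end{equation}
where $\kappa(R)$ depends only on $R$. For $g \in \rL^1(\R)$, we put $\sigma^\varphi_g = \int g(t) \sigma_t^\varphi \, \rd t$.

We say that $a$ has {\em frequency} $\xi \in \R$ if $\sigma_t^\varphi(a) = e^{\ri t \xi} a$ for all $t$. This is equivalent to $\varphi(ax) = e^\xi \varphi(xa)$ for all $x \in M$. In particular, a unitary can only have frequency $0$.

\subsection*{Ultraproducts}

Let $\mathcal I_\omega$ be the space of bounded sequences $x_n \in M_n$ such that $\|x_n\|_{\varphi_n} + \|x_n^*\|_{\varphi_n} \to 0$ along $\omega$. The Ocneanu ultraproduct $\cM$ is the quotient by $\mathcal I_\omega$ of the algebra of bounded sequences that multiply $\mathcal I_\omega$ into itself on both sides \cite{Oc85, AH12}. It carries the faithful normal state $\varphi^\omega((x_n)^\omega) = \lim_\omega \varphi_n(x_n)$. Invariant subalgebras $N_n \subset M_n$ give an invariant subalgebra $\cN \subset \cM$. For an ultrapower, $\rE_\omega : M^\omega \to M$ is the conditional expectation given by the $\sigma$-weak limit along $\omega$. We use the following consequences of \cite[Theorem 4.1, Proposition 4.11, Lemma 4.14]{AH12}.

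\begin{itemize}
\item[(U1)] The maps $\sigma_t^{\varphi^\omega}$ and $\sigma_g^{\varphi^\omega}$ act coordinatewise.
\item[(U2)] Every bounded sequence $x_n \in M_n[R]$ defines an element of $\cM[R]$.
\item[(U3)] Let $x \in \cM[R]$ and $\varepsilon > 0$. Then $x = (x_n)^\omega$ with $x_n \in M_n[R + \varepsilon]$ and $\|x_n\|_\infty \leq \kappa(R, \varepsilon) \|x\|_\infty$. If $x$ has a frequency, the constant can be taken equal to $1$.
\end{itemize}
To get (U3), apply $\sigma_g^{\varphi_n}$ to a representing sequence, where $\widehat g = 1$ near $[-R, R]$ and $\widehat g = 0$ outside $[-R - \varepsilon, R + \varepsilon]$. If $x$ has a frequency, take a modulated Fej\'er kernel for $g$.

We also use the usual {\em diagonal argument}: given sets $A_k \in \omega$, there are integers $k(n)$ with $\lim_\omega k(n) = \infty$ and $n \in A_{k(n)}$ for $\omega$-almost every $n$.

\subsection*{The core and the relative bicentralizer}

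The core $\core(M) \subset M \mathbin{\overline\otimes} \mathbf B(\rL^2(\R))$ is generated by the operators $\pi(x)$ and $U_t$ given by
$$(\pi(x)\zeta)(r) = \sigma_{-r}^\varphi(x) \zeta(r) \quad \text{and} \quad (U_t \zeta)(r) = \zeta(r - t).$$
The dual action $\theta_p$ is implemented by multiplication by $e^{-\ri p r}$. We have $\theta_p(U_t) = e^{-\ri pt}U_t$, $\core(M)^\theta = \pi(M)$, and $\Ad(U_t) = \sigma_t^\varphi \otimes \id$ on $\core(M)$. We omit $\pi$ when there is no risk of confusion. The triple $(M, \core(M), \theta)$ does not depend on $\varphi$, up to canonical isomorphism.

Let $N \subset M$ be invariant and put $C = N' \cap \core(M)$. Then $C^\theta = N' \cap M$, and $C$ contains $\mathcal Z(\core(N)) = N' \cap \core(N)$ \cite{CT77}. If $N$ is a factor, the kernel of $\theta$ on $\mathcal Z(\core(N))$ is $\R$ in type ${\rm III_1}$, is $|\log \lambda| \Z$ in type ${\rm III}_\lambda$ with $0 < \lambda < 1$, and is $\{0\}$ otherwise.

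The {\em relative bicentralizer} is
$$B = \big( (N^\omega)^{\varphi^\omega} \big)' \cap M.$$
Equivalently, it is the set of $x \in M$ such that $[x, a_n] \to 0$ strongly whenever $(a_n)$ is a bounded sequence in $N$ with $\|a_n \varphi - \varphi a_n\| \to 0$ (see \cite[Section 3]{AHHM18}). We need the following part of Marrakchi's relative bicentralizer conjecture \cite[Conjecture C]{Ma25}.

\begin{thm}[\cite{Ma25, OA26a, Zh26}]\label{bicentralizer}
For every invariant subalgebra $N \subset M$, we have $B \subset C \vee \{U_t : t \in \R\}\dpr$.
\end{thm}

The conjecture is proved in \cite[Theorem E]{Ma25} when $N$ has no type ${\rm III_1}$ summand, and in \cite{OA26a} when the preduals are separable. For all $\sigma$-finite inclusions, it follows from \cite[Theorem A]{Zh26} and \cite[Theorem D]{Ma25}; see \cite[Corollary C]{Zh26}.

\subsection*{Two standard facts about averaging}

\begin{lem}\label{norm}
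If $v \in M$ is a Haar unitary that is $\ast$-free from $x \in M$, then for all $m \geq 1$,
$$\Big\|\frac1m \sum_{k = 1}^m v^k x v^{-k} - \varphi(x)1\Big\|_\infty \leq \frac{3}{\sqrt m} \|x - \varphi(x)1\|_\infty.$$
\end{lem}

\begin{proof}
The elements $x_k = v^k (x - \varphi(x)1) v^{-k}$ are centered and $\ast$-free for a faithful state. Voiculescu's inequality (see \cite[Section 7]{Ju05}) bounds $\|\sum_k x_k\|_\infty$ by $\max_k \|x_k\|_\infty + (\sum_k \|x_k\|_\varphi^2)^{1/2} + (\sum_k \|x_k^*\|_\varphi^2)^{1/2}$.
\end{proof}

\begin{lem}\label{semifinite}
Let $N$ be a semifinite factor with a faithful normal state $\varphi$. If $\varphi(x)1$ lies in the $\sigma$-weakly closed convex hull of $\{uxu^* : u \in \cU(N)\}$ for every $x \in N$, then $\varphi$ is a trace.
\end{lem}

\begin{proof}
Let $p \neq 0$ be a finite projection. Lower semicontinuity of the trace gives $\varphi(p) \Tr(1) \leq \Tr(p)$, so $N$ is finite. Its tracial state is constant on each of the convex hulls, so it equals $\varphi$.
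\end{proof}

\section{From averaging to free independence}\label{clt}

\begin{nota}
A {\em word} over $M$ is a finite formal product of elements of $M$ and self-adjoint letters. Put $(\widetilde M, \widetilde \varphi) = (M, \varphi) \ast (\rL(\mathbf F_\infty), \tau)$. Let $\bs, \bs_1, \bs_2, \dots \in \rL(\mathbf F_\infty)$ be free standard semicircular elements, that is, of mean $0$ and variance $1$. We write $\rE_\varphi$ for the map $x \mapsto \varphi(x)1$. Spaces of maps from $M$ to $M$ carry the topology of pointwise $\sigma$-weak convergence.
\end{nota}

The following lemma is the source of all the free independence in this paper.

\begin{lem}\label{central-limit}
Let $N \subset M$ be any diffuse von Neumann subalgebra and $S \subset N$ any uniformly bounded set of self-adjoint elements. Assume that $\rE_\varphi$ lies in the closed convex hull of the maps $x \mapsto axa$, where $a \in S$.

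Then for every $\varepsilon > 0$ and every finite set $F$ of words in one letter, there are a self-adjoint $y \in N$ and $s \in \operatorname{span}_\R S$ such that $\|y\|_\infty \leq 2$, $\|y - s\|_\varphi < \varepsilon$ and
$$|\varphi(W(y)) - \widetilde\varphi(W(\bs))| < \varepsilon, \quad \forall W \in F.$$
\end{lem}

\begin{proof}
Let $K$ be a uniform bound for $S$. Choose a net $(\mu_\alpha)$ of finitely supported probability measures on $S \cup (-S)$, invariant under $a \mapsto -a$, such that
\begin{equation}\label{covariance}
\lim_\alpha \int axa \, \rd\mu_\alpha(a) = \varphi(x)1 \quad \sigma\text{-weakly}, \quad \forall x \in M.
\end{equation}
All limits over $\alpha$ are taken along a fixed cofinal ultrafilter. We first show that
\begin{equation}\label{spread}
\lim_\alpha \int |\rho(a)|^2 \, \rd \mu_\alpha(a) = 0, \quad \forall \rho \in M_\ast.
\end{equation}
The limit equals $\rho(b)$, where $b = \lim_\alpha \int \overline{\rho(a)} \, a \, \rd\mu_\alpha(a) \in N$. For a projection $p \in N$ and a unit vector $\zeta \in \rL^2(M)$, we have
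$$\|pb\zeta\| \leq K \|\rho\| \lim_\alpha \Big( \int \langle apa \zeta, \zeta \rangle \, \rd\mu_\alpha(a) \Big)^{1/2} = K \|\rho\| \varphi(p)^{1/2}.$$
If $b \neq 0$, then $bb^* \geq c^2 e$ for some $c > 0$ and some nonzero projection $e \in N$. Hence $c \leq \|pb\|_\infty \leq K\|\rho\| \varphi(p)^{1/2}$ for every nonzero projection $p \leq e$ of $N$. This is impossible because $N$ is diffuse. So \eqref{spread} holds.

Fix $m \geq 1$. Let $a_1, \dots, a_m$ be classically independent random elements with laws $\mu_{\alpha_1}, \dots, \mu_{\alpha_m}$. Write $\bE$ for the expected value and $\Lim$ for the iterated limit $\lim_{\alpha_1} \cdots \lim_{\alpha_m}$.

\begin{claim}
Let $W_1, \dots, W_r$ be words in $m$ letters. Assume that each letter either does not occur or occurs exactly twice in the whole list. Then
$$\Lim \, \bE \prod_{l = 1}^r \varphi(W_l(a_1, \dots, a_m)) = \prod_{l = 1}^r \widetilde\varphi(W_l(\bs_1, \dots, \bs_m)).$$
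\end{claim}

\begin{proof}[Proof of the Claim]
We use induction on the number of letters that occur, for all $r$ at once. If no letter occurs, there is nothing to prove. Otherwise, let $j$ be the largest index that occurs. Fix $\alpha_1, \dots, \alpha_{j - 1}$ and condition on the finitely many values of $a_1, \dots, a_{j - 1}$.

Suppose that the two occurrences of $a_j$ are in different words. Then the product has the form $\rho_1(a_j)\rho_2(a_j)$ with $\rho_1, \rho_2 \in M_\ast$. By \eqref{spread} and the Cauchy--Schwarz inequality, its mean tends to $0$ along $\alpha_j$. The right hand side is $0$ too, because $\widetilde\varphi(X \bs_j Z) = 0$ when $X, Z$ lie in an algebra that is free from $\bs_j$.

Suppose now that both occurrences are in one word $X a_j Y a_j Z$. By \eqref{covariance}, the mean of $\varphi(X a_j Y a_j Z)$ tends to $\varphi(XZ)\varphi(Y)$ along $\alpha_j$. On the right hand side, freeness gives the same rule $\widetilde\varphi(X \bs_j Y \bs_j Z) = \widetilde\varphi(XZ) \widetilde\varphi(Y)$. So on both sides we may replace this word by the two words $XZ$ and $Y$, and the induction hypothesis applies.
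\end{proof}

Put $s = m^{-1/2} \sum_j a_j$. Let $W$ be a word of degree $d \geq 1$ in one letter, and put $T = \varphi(W(s))$ and $t = \widetilde\varphi(W(\bs))$. The element $m^{-1/2} \sum_j \bs_j$ is standard semicircular and free from $M$, so we may use it in place of $\bs$ to compute $t$.

Expand both $\bE T$ and $t$ as $m^{-d/2}$ times a sum over $\{1, \dots, m\}^d$. The terms are bounded independently of $m$ and of the $\alpha_j$. A term in which some index occurs exactly once is zero in both sums. The terms in which every index that occurs does so exactly twice agree after applying $\Lim$, by the Claim. The other terms involve at most $(d - 1)/2$ distinct indices, so there are $O(m^{(d - 1)/2})$ of them. Therefore $\Lim \bE T = t + O(m^{-1/2})$. The same argument, applied to $|T|^2 = \varphi(W(s)) \varphi(W^*(s))$ with $2d$ indices, gives $\Lim \bE |T|^2 = |t|^2 + O(m^{-1/2})$. Thus
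$$\Lim \, \bE \, |\varphi(W(s)) - \widetilde\varphi(W(\bs))|^2 = O(m^{-1/2}).$$
Sum this over any finite set of words. Then choose $m$, then $\alpha_1, \dots, \alpha_m$, and finally a value of $s$. In this way we obtain a net $(s_i)$ in $\operatorname{span}_\R S$ such that $\varphi(W(s_i)) \to \widetilde\varphi(W(\bs))$ for every word $W$.

It remains to truncate. Put $f(r) = \max(-2, \min(2, r))$ and $y_i = f(s_i)$. For $\delta > 0$ and $k \geq 1$, we have $|r - f(r)|^2 \leq \delta^2 + r^2 (r/(2 + \delta))^{2k}$ on $\R$. So for every word $W$,
$$\limsup_i \|(s_i - y_i) W(s_i)\|_\varphi^2 \leq \Big( \delta^2 + 4 \big( \tfrac{2}{2 + \delta} \big)^{2k} \Big) \|W(\bs)\|_{\widetilde\varphi}^2.$$
Letting $k \to \infty$ and then $\delta \to 0$, we see that the left hand side is $0$. In particular, $\|s_i - y_i\|_\varphi \to 0$. Finally, $W(s_i) - W(y_i)$ is a finite sum of terms $W'(y_i)(s_i - y_i)W''(s_i)$, where $W', W''$ are words and $W'(y_i)$ is uniformly bounded. Hence $\varphi(W(y_i)) \to \widetilde\varphi(W(\bs))$.
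\end{proof}

To obtain elements of the ultraproduct, we have to control the modular spectrum of $S$. For $a \in M$, put $\Phi_a(x) = a^*xa$ and $\Psi_a(x) = axa^*$.

\begin{df}
Let $N \subset M$ be invariant, $K > 0$ and $R \geq 0$. We denote by $\cA_\varphi(K, R)$ the set of pairs of maps $(\Phi, \Psi)$ that lie, for every $\varepsilon > 0$, in the closed convex hull of
$$\{(\Phi_a, \Psi_a) : a \in N[R + \varepsilon], \ \|a\|_\infty \leq K\}.$$
We say that $N \subset M$ is {\em $R$-averaging} if $(\rE_\varphi, \rE_\varphi) \in \cA_\varphi(K, R)$ for some $K$.
\end{df}

If $a = b_1 + \ri b_2$ with $b_1, b_2$ self-adjoint, then
\begin{equation}\label{real-part}
\tfrac12 (a^*xa + axa^*) = b_1 x b_1 + b_2 x b_2.
\end{equation}
So if $N$ is diffuse and $N \subset M$ is $R$-averaging, then for every $\varepsilon > 0$ Lemma \ref{central-limit} applies with a set $S \subset N[R + \varepsilon]$.

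\begin{lem}\label{diagonal}
Keep the notation of Theorem \ref{thmA} and let $R \geq 0$. Assume one of the following:
\begin{itemize}
\item[(i)] for every $n$, $N_n$ is diffuse and $N_n \subset M_n$ is $R$-averaging;
\item[(ii)] $\cN$ is diffuse and $\cN \subset \cM$ is $R$-averaging.
\end{itemize}
Then every $P \subset \cM$ with separable predual is free from a standard semicircular element of $\cN[R]$. In particular, condition $(2)$ of Theorem \ref{thmA} holds.
\end{lem}

\begin{proof}
Let $P_0$ be a countable $\sigma$-weakly dense unital $\ast$-subalgebra of $P$ over $\mathbf Q[\ri]$. Enumerate the words over $P_0$ in one letter as $W_1, W_2, \dots$, and let $t_j$ be the moment of $W_j$ at a standard semicircular element that is free from $\cM$. Representing sequences for the coefficients give words $W_{j, n}$ over $M_n$. Let $A_k$ be the set of $n$ for which there are a self-adjoint $y \in N_n$ and $s \in N_n[R + 1/k]$ such that
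$$\|y\|_\infty \leq 2, \quad \|y - s\|_{\varphi_n} < 1/k \quad \text{and} \quad |\varphi_n(W_{j, n}(y)) - t_j| < 1/k, \ \forall j \leq k.$$

We claim that $A_k \in \omega$. In case (i), apply Lemma \ref{central-limit} in each $M_n$. The free moment of $W_{j, n}$ is a fixed polynomial in the moments of its coefficients, so it tends to $t_j$ along $\omega$. In case (ii), apply Lemma \ref{central-limit} in $\cM$ with $S \subset \cN[R + 1/(2k)]$. Then lift $y$ to a sequence of self-adjoint elements of norm at most $2$, and lift $s$ by (U3).

Choose $k(n)$ by the diagonal argument and let $y_n$ witness that $n \in A_{k(n)}$. Let $g \in \rL^1(\R)$ be real valued, with $\widehat g$ compactly supported and equal to $1$ near $[-R, R]$. For $\omega$-almost every $n$,
$$\|y_n - \sigma_g^{\varphi_n}(y_n)\|_{\varphi_n} \leq (1 + \|g\|_1)/k(n).$$
These differences are self-adjoint, so they form a sequence in $\mathcal I_\omega$. By (U2) and (U1), $(y_n)$ defines an element $y \in \cN$ with $y = \sigma_g^{\varphi^\omega}(y)$. As $g$ is arbitrary, $y \in \cN[R]$. We have $\varphi^\omega(W_j(y)) = t_j$ for all $j$. By Kaplansky's density theorem, $y$ is standard semicircular and free from $P$. If $G$ is the distribution function of the semicircle law, then $\exp(2\pi \ri G(y))$ is a Haar unitary.
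\end{proof}

\section{Averaging and the relative flow of weights}

In this section, $N \subset M$ is an invariant subalgebra, $B$ is its relative bicentralizer and $C = N' \cap \core(M)$.

\subsection*{Periodic flows}

The sets $\cA_\varphi(K, R)$ are convex and compact. The maps that occur in them are completely positive and send $N$ into $N$. They are also normal, since \eqref{bernstein} shows that their composition with $\varphi$ is dominated by a multiple of $\varphi$. The product
$$(\Phi_1, \Psi_1) \cdot (\Phi_2, \Psi_2) = (\Phi_2 \circ \Phi_1, \Psi_1 \circ \Psi_2)$$
is separately affine and separately continuous on pairs of normal maps, and it satisfies $(\Phi_a, \Psi_a) \cdot (\Phi_b, \Psi_b) = (\Phi_{ab}, \Psi_{ab})$. Therefore
\begin{equation}\label{product}
\cA_\varphi(K_1, R_1) \cdot \cA_\varphi(K_2, R_2) \subset \cA_\varphi(K_1K_2, R_1 + R_2).
\end{equation}
For $a \in N^\omega$ and $x \in M$, we put $\Phi_a(x) = \rE_\omega(a^*xa)$ and $\Psi_a(x) = \rE_\omega(axa^*)$. By (U3),
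\begin{equation}\label{eigen}
(\Phi_a, \Psi_a) \in \cA_\varphi(\|a\|_\infty, |\xi|) \quad \text{if } 0 \neq a \in N^\omega \text{ has frequency } \xi.
\end{equation}

The next lemma is a two-sided form of the familiar averaging onto the bicentralizer \cite{Ha85, AHHM18}.

\begin{lem}\label{expectation}
The $\varphi$-preserving conditional expectation $\rE_B : M \to B$ satisfies $(\rE_B, \rE_B) \in \cA_\varphi(1, 0)$. In particular, $N \subset M$ is $0$-averaging if $B = \C 1$. This is the case when $N \subset M^\varphi$ and $N' \cap M = \C 1$.
\end{lem}

\begin{proof}
For a unitary $v \in (N^\omega)^{\varphi^\omega}$, the maps $\Phi_v$ and $\Psi_v$ are unital, preserve $\varphi$ and induce mutually adjoint contractions of $\rL^2(M, \varphi)$. The same then holds for every pair in the closed convex hull $\mathcal D$ of the semigroup generated by the pairs $(\Phi_v, \Psi_v)$. By \eqref{product} and \eqref{eigen}, $\mathcal D \subset \cA_\varphi(1, 0)$.

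Let $e$ be the orthogonal projection onto the vectors fixed by all the $\Phi_v$. By the ergodic theorem for semigroups of Hilbert space contractions \cite{AB40}, $e$ is a strong limit of convex combinations of products of the $\Phi_v$. By compactness, there is $(\Phi, \Psi) \in \mathcal D$ such that $\Phi$ induces $e$. Then $\Psi$ induces $e^* = e$, so $\Phi = \Psi$.

Since $\|v^*xv\|_{\varphi^\omega} = \|x\|_\varphi$ and $\rE_\omega$ is an orthogonal projection, $\Phi_v(x) = x$ holds if and only if $v^*xv = x$. Hence $\Phi$ maps $M$ into $B$ and fixes $B$, that is, $\Phi = \rE_B$.
\end{proof}

\begin{lem}\label{unitary}
Assume that $N' \cap M = \C 1$ and that the relative flow of weights is not faithful, with period $L$. If $L = 0$, then $B = \C 1$. If $L > 0$ and $T = 2\pi/L$, then $B = \{u\}\dpr$ for a unitary $u \in M^\varphi$ such that
\begin{equation}\label{implement}
uau^* = \sigma_T^{\varphi^\omega}(a), \quad \forall a \in N^\omega.
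\end{equation}
\end{lem}

\begin{proof}
If $L = 0$, then $C = C^\theta = \C 1$, and Theorem \ref{bicentralizer} gives $B \subset M \cap \{U_t : t \in \R\}\dpr = \C 1$.

If $L > 0$, then $\theta$ defines a faithful ergodic action of the circle $\R/L\Z$ on $C$. So $C$ is generated by a unitary $z$ with $\theta_p(z) = e^{-\ri pT}z$. The unitary $u = U_T z^*$ is fixed by $\theta$, so it lies in $M$. It implements $\sigma_T^\varphi$ on $N$, and (U1) gives \eqref{implement}. In particular, $u \in B$.

Each $\sigma_t^\varphi(u)$ also implements $\sigma_T^\varphi$ on $N$, so it is a scalar multiple of $u$. Thus the unitary $u$ has a frequency, which must be $0$. By Theorem \ref{bicentralizer}, $B$ is contained in the algebra of $\theta$-fixed points of $\{u\}\dpr \rtimes_{\sigma^\varphi} \R$, which is $\{u\}\dpr$.
\end{proof}

Elements of the centralizer cannot average $u$. We average it with elements of nonzero frequency.

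\begin{prop}\label{periodic}
Assume that $N' \cap M = \C 1$ and that the relative flow of weights is not faithful, with period $L$. Then $N \subset M$ is $L$-averaging.
\end{prop}

\begin{proof}
By Lemmas \ref{expectation} and \ref{unitary}, we may assume that $L > 0$. Since $\mathcal Z(\core(N)) \subset C$, the factor $N$ is of type ${\rm III}_\lambda$ with $0 < \lambda \leq 1$. Put $\ell = |\log \lambda|$. Put $\Lambda = \ell \Z$ if $\lambda < 1$ and $\Lambda = \R$ if $\lambda = 1$. Then $L \in \Lambda$. By \cite[Th\'eor\`eme 3.4.1]{Co73}, $\sigma_t^\varphi|_N$ is inner if and only if $t$ belongs to
$$\Lambda^\perp = \{t \in \R : e^{\ri t \xi} = 1 \text{ for all } \xi \in \Lambda\}.$$

\begin{claim}
If $\sigma_t^\varphi|_N = \id$ for all $t \in \Lambda^\perp$, then $(\rE_\varphi, \rE_\varphi) \in \cA_\varphi(e^{L/2}, L - \ell)$.
\end{claim}

\begin{proof}[Proof of the Claim]
Take $u$ and $T$ from Lemma \ref{unitary} and let $k \in \Z$. If $kT \in \Lambda^\perp$, then $u^k \in N' \cap M$ is a scalar. If $kT \notin \Lambda^\perp$, then $\rE_N(u^k) = 0$, because $\rE_N(u^k) x = \sigma_{kT}^\varphi(x) \rE_N(u^k)$ for all $x \in N$. This has two consequences.
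\begin{itemize}
\item We have $\rE_B(N) \subset B \cap N \subset \rE_N(B) = \C 1$. So $\rE_B(x) = \varphi(x)1$ for all $x \in N$.
\item The formula $\beta_\xi(u) = e^{\ri T \xi}u$ defines a continuous $\varphi$-preserving action of the compact group $\Lambda/L\Z$ on $B$. The average of this action over the Haar measure is $b \mapsto \varphi(b)1$.
\end{itemize}

For every $\xi \geq 0$ in $\Lambda$, there is an isometry $w_\xi \in N^\omega$ of frequency $-\xi$. If $\lambda < 1$, it can be found in $N$, by the discrete decomposition associated with a periodic state \cite[Section 4]{Co73}. If $\lambda = 1$, then $N^\omega$ is a type ${\rm III}$ factor whose faithful normal states are all unitarily conjugate and have ${\rm II_1}$ factors as centralizers \cite[Theorem 4.20, Proposition 4.24]{AH12}. Take an isometry $w \in N^\omega$ such that $ww^*$ lies in the centralizer and $\varphi^\omega(ww^*) = e^{-\xi}$. After multiplying $w$ on the right by a unitary, we have $\varphi^\omega(wxw^*) = e^{-\xi}\varphi^\omega(x)$ for all $x \in N^\omega$. Then $\varphi^\omega(wx) = \varphi^\omega(wxww^*) = e^{-\xi}\varphi^\omega(xw)$, as required.

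Put $I = \Lambda \cap [0, L)$, with its uniform probability measure. For $p \leq q$ in $I$, put $a_{p, q} = e^{q/2} w_{q - p}$. For $p > q$, put $a_{p, q} = a_{q, p}^*$. Then $a = a_{p, q}$ has frequency $p - q$, and
$$|p - q| \leq L - \ell, \quad \|a\|_\infty \leq e^{L/2}, \quad \varphi^\omega(a^*a) = e^q, \quad \varphi^\omega(aa^*) = e^p.$$
By \eqref{implement}, we have $a^* u^k a = a^*a \, \beta_{p - q}(u^k)$ and $a u^k a^* = aa^* \, \beta_{q - p}(u^k)$. Apply $\rE_B \circ \rE_\omega$, noting that $\rE_\omega(a^*a)$ and $\rE_\omega(aa^*)$ lie in $N$. By normality, we obtain
$$\rE_B \circ \Phi_a \circ \rE_B = e^q \, \beta_{p - q} \circ \rE_B \quad \text{and} \quad \rE_B \circ \Psi_a \circ \rE_B = e^p \, \beta_{q - p} \circ \rE_B.$$
By \eqref{product}, \eqref{eigen} and Lemma \ref{expectation}, this pair lies in $\cA_\varphi(e^{L/2}, L - \ell)$. So does its average over $(p, q) \in I \times I$. Integrate first over $p$ in the first coordinate, and first over $q$ in the second. We find that the average is $(c \, \rE_\varphi, c \, \rE_\varphi)$, where $c \geq 1$ is the mean of $e^q$ over $I$. Dividing by $c$ proves the Claim.
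\end{proof}

If $\lambda = 1$, the hypothesis of the Claim is automatic and we are done. Assume that $\lambda < 1$ and put $T_0 = 2\pi/\ell$. We will write $\varphi$ as an average of states to which the Claim applies.

A unitary of $N$ that implements $\sigma_{T_0}^\varphi|_N$ preserves $\varphi$, so it lies in $N^\varphi$. Write it as $e^{\ri T_0 h}$ with $h = h^* \in N^\varphi$. For $r \in [0, \ell)$, let $h_r \in N^\varphi$ be the remainder of $h - r$ modulo $\ell$, taken in $[0, \ell)$ by Borel functional calculus. Define faithful normal states on $M$ by
$$\psi_r(x) = \varphi(e^{-h_r} x)/\varphi(e^{-h_r}).$$
We have $\sigma_t^\varphi = \Ad(e^{\ri t h_r}) \circ \sigma_t^{\psi_r}$. So $N$ is invariant for $\psi_r$, and $\sigma_{T_0}^{\psi_r}|_N = \id$. Since $0 \leq h_r \leq \ell$, comparing exponential types gives $N(\sigma^{\psi_r}, [-R, R]) \subset N(\sigma^\varphi, [-R - \ell, R + \ell])$ for all $R \geq 0$. The period $L$ does not depend on the state, so the Claim gives
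$$(\rE_{\psi_r}, \rE_{\psi_r}) \in \cA_{\psi_r}(e^{L/2}, L - \ell) \subset \cA_\varphi(e^{L/2}, L).$$
By Fubini's theorem, $\int_0^\ell e^{-h_r} \, \rd r = (1 - \lambda) 1$. Hence $\varphi$ is the average of the states $\psi_r$ for the probability measure $(1 - \lambda)^{-1} \varphi(e^{-h_r}) \, \rd r$. Since $\cA_\varphi(e^{L/2}, L)$ is closed and convex, it contains $(\rE_\varphi, \rE_\varphi)$.
\end{proof}

\subsection*{Faithful flows}

\begin{df}
A {\em quasi-central sequence} for $N \subset M$ is a uniformly bounded sequence $(y_k)$ in $M[1]$ such that $\inf_k \|y_k - \varphi(y_k)1\|_\varphi > 0$ and
$$\lim_k \, \sup \{ \|[y_k, a]\|_\varphi : a \in \Ball(N[R]) \} = 0, \quad \forall R > 0.$$
\end{df}

\begin{lem}\label{saturation}
If $N \subset M$ has a quasi-central sequence, then $(N^\omega)' \cap M^\omega \neq \C 1$. If an ultraproduct inclusion $\cN \subset \cM$ has a quasi-central sequence, then $\cN' \cap \cM \neq \C 1$.
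\end{lem}

\begin{proof}
In the first case, (U2) shows that the sequence defines an element of $M^\omega$, which is not a scalar. By (U3), it commutes with every $N^\omega[R]$, and hence with $N^\omega$.

In the second case, use (U3) to write $y_j = (y_{j, n})^\omega$, with $y_{j, n} \in M_n[2]$ bounded uniformly in $j$ and $n$. By (U2),
\begin{equation}\label{sup}
\lim_{n \to \omega} \, \sup_{a \in \Ball(N_n[R])} \|[y_{j, n}, a]\|_{\varphi_n} \leq \sup_{a \in \Ball(\cN[R])} \|[y_j, a]\|_{\varphi^\omega}.
\end{equation}
So there are $c > 0$ and indices $j(k)$ such that, for each $k$ and $\omega$-almost every $n$, the element $y = y_{j(k), n}$ satisfies $\|y - \varphi_n(y)1\|_{\varphi_n} \geq c$ and $\|[y, a]\|_{\varphi_n} \leq 1/k$ for all $a \in \Ball(N_n[k])$. The diagonal argument and (U2) give a non-scalar element of $\cM$. By (U3), it commutes with every $\cN[R]$, and hence with $\cN$.
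\end{proof}

To construct quasi-central sequences, we need elements with small spectrum whose $\rL^2$-norm is comparable to their uniform norm. A related problem for modular flows is treated in \cite{OA26b}.

\begin{lem}\label{small-spectrum}
Let $\alpha$ be a continuous ergodic action of $\R^2$ on a von Neumann algebra $D$ that preserves a faithful normal state $\chi$. Assume that $0$ is not isolated in $\Sp(\alpha)$. Then for every $\varepsilon > 0$, there is a self-adjoint $z \in D(\alpha, [-\varepsilon, \varepsilon]^2)$ with $\|z\|_\infty \leq 16$ and $\|z - \chi(z)1\|_\chi \geq 1/2$.
\end{lem}

\begin{proof}
Let $F$ be a probability density on $\R^2$ with $\widehat F$ supported in $[-\varepsilon, \varepsilon]^2$. Choose $\delta > 0$ such that $|1 - \widehat F| \leq 1/4$ on $V = [-\delta, \delta]^2$. Some nonzero element of $D$ has its spectrum in $V \setminus \{0\}$. Normalizing its real or imaginary part, we get a self-adjoint $y \in D(\alpha, V)$ with $\chi(y) = 0$ and $\chi(y^2) = 1$.

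Let $g_1, \dots, g_m$ be uniformly distributed in a large square and let $\epsilon_1, \dots, \epsilon_m$ be uniform random signs, all independent. Put $y_j = \alpha_{g_j}(y)$ and $x = m^{-1/2}\sum_j \epsilon_j y_j$. Then $\bE \chi(x^2) = 1$. The Cauchy--Schwarz inequality gives $2|\chi(y_1y_2y_1y_2)| \leq \chi(y_1y_2^2y_1) + \chi(y_2y_1^2y_2)$. So, with $b = \bE(y_1^2)$,
$$\bE \chi(x^4) \leq \frac{\|y\|_\infty^4}{m} + \chi(b^2) + 2 \, \bE \chi(y \, \alpha_{-g_1}(b) \, y).$$
As the square grows, $\|b - 1\|_\chi \to 0$ by the mean ergodic theorem. The elements $\alpha_{-g}(b)$ are bounded by $\|y\|_\infty^2$ and satisfy $\|\alpha_{-g}(b) - 1\|_\chi = \|b - 1\|_\chi$. So they tend to $1$ strongly, uniformly in $g$. Hence $\bE \chi(x^4) < 4$ if the square and $m$ are large enough.

It follows that some value of $x$ satisfies $8 \chi(x^2) - \chi(x^4) \geq 4$. For this value, $\chi(x^2) \geq 1/2$ and $\chi(x^4) \leq 8\chi(x^2) \leq 16 \chi(x^2)^2$. After rescaling, we have a self-adjoint $x \in D(\alpha, V)$ with $\chi(x) = 0$, $\chi(x^2) = 1$ and $\chi(x^4) \leq 16$.

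Let $x'$ be the truncation of $x$ to $[-16, 16]$. Then $\|x - x'\|_\chi \leq \chi(x^4)^{1/2}/16 \leq 1/4$. The element $z = \alpha_F(x')$ is self-adjoint, has norm at most $16$ and has its spectrum in $[-\varepsilon, \varepsilon]^2$. Moreover,
$$\|z - x\|_\chi \leq \|x' - x\|_\chi + \|\alpha_F(x) - x\|_\chi \leq 1/2.$$
Since $x$ is at distance $1$ from $\C 1$ for $\|\cdot\|_\chi$, the lemma follows.
\end{proof}

We apply this to the joint action of $\theta$ and $\Ad(U_t)$ on $C$. Joint actions of this kind play a central role in \cite{HM26}.

\begin{prop}\label{faithful}
Assume that $N$ is of type ${\rm III}$, that $N' \cap M = \C 1$ and that the relative flow of weights is faithful. Then $N \subset M$ has a quasi-central sequence.
\end{prop}

\begin{proof}
Suppose first that $N$ is of type ${\rm III_0}$. By \cite[Theorem 6.18]{AH12}, $N^\omega$ has a non-scalar central element. It lies in $N^\omega[0]$, so it is represented by a bounded sequence in $N[1]$. Arguing as in \eqref{sup}, we see that a subsequence is quasi-central.

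From now on, $N$ is of type ${\rm III}_\lambda$ with $0 < \lambda \leq 1$. The formula $\alpha_{(p, t)} = \theta_p \circ \Ad(U_t)$ defines an action of $\R^2$ on $\core(M)$ that restricts to an ergodic action on $C$. The canonical extension $\core(M) \to \core(N)$ of $\rE_N$ is faithful, normal and $\alpha$-equivariant. It maps $C$ into $N' \cap \core(N) = \mathcal Z(\core(N))$. On this center, $\Ad(U_t)$ is trivial and $\theta$ factors through a compact group. So $C$ has an $\alpha$-invariant faithful normal state $\chi$.

By ergodicity, $\Sp(\alpha|_C)$ equals the Connes spectrum and is a closed subgroup of $\R^2$. Suppose that it is discrete. Then $C$ is generated by unitary eigenvectors of $\alpha$. If $z$ is one of them, then $U_t z^*$ is fixed by $\theta$ for some $t$. It is thus a unitary of $M$ that has a frequency, and this frequency is $0$. So $z$ commutes with every $U_r$. Hence $\Sp(\alpha|_C)$ is a discrete subgroup of $\R \times \{0\}$, and $\theta|_C$ is not faithful, a contradiction. Therefore $0$ is not isolated in $\Sp(\alpha|_C)$.

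Let $z_k \in C$ be given by Lemma \ref{small-spectrum} for $\varepsilon = 1/k$. By Bernstein's inequality,
\begin{equation}\label{almost-invariant}
\|\alpha_{(p, t)}(z_k) - z_k\|_\infty \leq 16(|p| + |t|)/k.
\end{equation}
We have $\alpha_g = \Ad(1 \otimes W_g)$, where the $W_g$ are the Weyl unitaries on $\rL^2(\R)$. The operators $\int h(g) W_g \, \rd g$ with $h \in \rL^1(\R^2)$ are norm dense in the compact operators. So \eqref{almost-invariant} implies that $\|[z_k, 1 \otimes X]\|_\infty \to 0$ for every compact operator $X$.

For a unit vector $\eta \in \rL^2(\R)$, let $V_\eta : \rL^2(M) \to \rL^2(M) \otimes \rL^2(\R)$ be the isometry $\zeta \mapsto \zeta \otimes \eta$. Fix a unit vector $\eta_0$ and put
$$y_k = V_{\eta_0}^* z_k V_{\eta_0} \in M.$$
Then $y_k$ is self-adjoint and $\|y_k\|_\infty \leq 16$. Since $\sigma_t^\varphi(y_k) = V_{\eta_0}^* \alpha_{(0, t)}(z_k) V_{\eta_0}$, we have $y_k \in M[1/k]$. The operator $V_\eta V_{\eta_0}^*$ has the form $1 \otimes X$ with $X$ of rank one, and $z_k V_\eta - V_\eta y_k = [z_k, V_\eta V_{\eta_0}^*] V_{\eta_0}$. Thus
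\begin{equation}\label{intertwine}
\lim_k \|z_k V_\eta - V_\eta y_k\|_\infty = 0 \quad \text{for every unit vector } \eta \in \rL^2(\R).
\end{equation}

Take $\eta$ supported in $[-\delta, \delta]$. By \eqref{bernstein}, $\|\pi(a) V_\eta - V_\eta a\|_\infty \leq R \delta$ for all $a \in \Ball(N[R])$. Since $z_k$ commutes with $\pi(a)$, \eqref{intertwine} yields
$$\limsup_k \, \sup_{a \in \Ball(N[R])} \|[y_k, a]\|_\infty \leq 32 R \delta.$$
As $\delta > 0$ is arbitrary, the left hand side is $0$.

Finally, by \eqref{almost-invariant}, every $\sigma$-weak cluster point of $z_k - \chi(z_k)1$ or of $z_k^2 - \chi(z_k^2)1$ is $\alpha$-invariant and lies in $\ker \chi$, so it is $0$. Let $\Omega$ be the cyclic vector of $\varphi$ and let $\rho$ be the vector state of $\Omega \otimes \eta_0$. We have $\varphi(y_k) = \rho(z_k)$, and $\varphi(y_k^2) - \rho(z_k^2) \to 0$ by \eqref{intertwine}. Therefore
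$$\liminf_k \|y_k - \varphi(y_k)1\|_\varphi = \liminf_k \|z_k - \chi(z_k)1\|_\chi \geq 1/2.$$
So a tail of $(y_k)$ is quasi-central.
\end{proof}

\section{Proofs of the main results}

\subsection*{Proof of Theorem \ref{thmA}}

$(2) \Rightarrow (1)$. Take a Haar unitary $v \in \cN$ that is $\ast$-free from $P_1 \vee P_2$.

$(1) \Rightarrow (2)$. A projection $p \in \cN' \cap \cM$ is free from itself by (1). So $\varphi^\omega(p) = \varphi^\omega(p)^2$ and $p \in \{0, 1\}$. Thus $\cN' \cap \cM = \C 1$, and $\cN$ is a factor. If $\cN$ were of type ${\rm I}$, then $\cM = \cN$ would have separable predual. By (1), $\cM$ would be free from itself, which contradicts $\cM \neq \C 1$. Hence $\cN$ is diffuse. Apply (1) to $P_1 = P$ and to a diffuse abelian subalgebra $P_2 \subset \cN$ with separable predual. The diffuse abelian algebra $vP_2v^* \subset \cN$ contains a Haar unitary for $\varphi^\omega$.

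$(2) \Rightarrow (3)$. We have just seen that $\cN$ is a diffuse factor with $\cN' \cap \cM = \C 1$. If it is semifinite, Lemmas \ref{norm} and \ref{semifinite} show that $\varphi^\omega$ is tracial on $\cN$. Then $\cN$ is of type ${\rm II_1}$. Since it is invariant, it lies in $\cM^{\varphi^\omega}$.

$(3) \Rightarrow (2)$. We apply the results of the previous section to the $\sigma$-finite inclusion $\cN \subset \cM$ itself. In the ${\rm II_1}$ case, it is $0$-averaging by Lemma \ref{expectation}. In the type ${\rm III}$ case, it has no quasi-central sequence by Lemma \ref{saturation}. So its relative flow of weights is not faithful by Proposition \ref{faithful}, and it is $L$-averaging for some $L$ by Proposition \ref{periodic}. In both cases, Lemma \ref{diagonal}(ii) gives (2). \qed

\subsection*{Proof of Theorem \ref{thmB}}

Assume that $N^\omega \subset M^\omega$ satisfies condition (3) of Theorem \ref{thmA}. Then $N' \cap M \subset (N^\omega)' \cap M^\omega = \C 1$. If $N$ is semifinite, then $\sigma^\varphi|_N$ is implemented by a one-parameter unitary group of $N$. By (U1), this group also implements the modular group of $N^\omega$, so $N^\omega$ is semifinite. Condition (3) then gives (a). If $N$ is of type ${\rm III}$, then Lemma \ref{saturation} and Proposition \ref{faithful} give (b).

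Conversely, assume that $N' \cap M = \C 1$. In case (a), the inclusion is $0$-averaging by Lemma \ref{expectation}. In case (b), $N$ is of type ${\rm III}$ and the inclusion is $L$-averaging by Proposition \ref{periodic}. Lemma \ref{diagonal}(i) gives condition (2) of Theorem \ref{thmA} and the assertion about semicircular elements.

It remains to prove optimality. Let $N$ be of type ${\rm III_1}$ and $L > 0$. Take $u$ and $T$ from Lemma \ref{unitary}. We saw in the proof of Proposition \ref{periodic} that $\varphi(u^k) = 0$ for $k \neq 0$. Let $s \in N^\omega[R]$ be standard semicircular and free from $\{u\}\dpr$. Let $\nu$ be the probability measure on $[-R, R]$ defined by $\int e^{\ri t \xi} \, \rd\nu(\xi) = \varphi^\omega(s \sigma_t^{\varphi^\omega}(s))$. By \eqref{implement} and freeness,
$$\int e^{\ri kT\xi} \, \rd\nu(\xi) = \varphi^\omega(s u^k s u^{-k}) = 0, \quad \forall k \neq 0.$$
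So the image of $\nu$ in $\R/L\Z$ is the Haar measure. If $R < L$, this forces $\nu$ to agree with $L^{-1}\rd\xi$ near $0$. But $s = s^*$, so the KMS condition gives $\rd\nu(-\xi) = e^\xi \, \rd\nu(\xi)$. These two facts are incompatible. Hence $R \geq L$. \qed

\subsection*{Proof of Corollary \ref{corC}}

Apply condition (2) of Theorem \ref{thmA} to the von Neumann algebra generated by $x$, and then use Lemma \ref{norm}. \qed

\subsection*{Proof of Theorem \ref{thmD}}

Observe first that (1) holds as soon as some set $S \subset N$ satisfies the hypothesis of Lemma \ref{central-limit}. Indeed, the lemma then gives a net $(y_i)$ of self-adjoint elements of norm at most $2$ whose mixed moments with $M$ converge to those of $\bs$. Let $G$ be the distribution function of the semicircle law. By uniform polynomial approximation on $[-2, 2]$, the unitaries $\exp(2\pi\ri G(y_i))$ satisfy (1).

$(2) \Rightarrow (1)$. This follows from the observation and \eqref{real-part}.

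$(1) \Rightarrow (2)$. If $(v_i)$ is the given net, then $\varphi(y v_i^{\pm 1} x v_i^{\mp 1} z) \to \varphi(x)\varphi(yz)$ for all $x, y, z \in M$. So the bounded nets $v_i^{\pm 1} x v_i^{\mp 1}$ tend $\sigma$-weakly to $\varphi(x)1$.

$(2) \Rightarrow (3)$. By (2), the map $\rE_\varphi$ fixes $N' \cap M$ pointwise and commutes with $\rE$. So $N' \cap M = \C 1$ and $\varphi \circ \rE = \varphi$. If $N$ is semifinite, Lemma \ref{semifinite} gives $N \subset M^\varphi$.

$(3) \Rightarrow (1)$. If $N \subset M^\varphi$, use Lemma \ref{expectation}, \eqref{real-part} and the observation. So assume that $N$ is of type ${\rm III}$. Let $\mathcal D$ be the closed convex hull of $\{\Phi_u : u \in \cU(N)\}$. It is compact and stable under composition. Let $\Sigma$ be the set of states $\psi$ on $M$, not necessarily normal, such that $\psi(\,\cdot\,)1 \in \mathcal D$.

By Marrakchi's theorem \cite{Ma19}, inclusions with faithful normal conditional expectation have the weak relative Dixmier property. Here this means that every $x \in M$ is sent to a scalar by some element of $\mathcal D$. By composing, we can do this for finitely many elements at once. By compactness, $\Sigma \neq \emptyset$. The set $\Sigma$ is convex, weak$^\ast$ compact and invariant under conjugation by $\cU(N)$. Every $\psi \in \Sigma$ satisfies $\psi = \psi \circ \rE$.

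We claim that $\varphi \in \Sigma$. If not, the Hahn--Banach theorem gives a self-adjoint $x \in M$ with $\sup_{\psi \in \Sigma} \psi(x) < \varphi(x)$. After applying $\rE$ and adding a scalar, we may assume that $x \in N_+$. There is a nonzero projection $p \in N$ with $x \geq \varphi(x)p$. Fix $\psi \in \Sigma$ and $r \geq 2$. By cutting $1$ into $r$ nonzero projections of $N$, we find a projection $q \in N \setminus \{0, 1\}$ with $\psi(q) \geq 1 - 1/r$. Since $N$ is a $\sigma$-finite type ${\rm III}$ factor, $q \leq u^*pu$ for some $u \in \cU(N)$. Then $\psi(u^*xu) \geq (1 - 1/r)\varphi(x)$, which is a contradiction for large $r$.

So there is a net $(\mu_\alpha)$ of finitely supported probability measures on $\cU(N)$ such that $\int \Phi_u \, \rd\mu_\alpha(u) \to \rE_\varphi$. Fix isometries $w_1, \dots, w_r \in N$ with orthogonal ranges. Then
$$\frac1r \sum_{j = 1}^r \int \Phi_{uw_j} \, \rd\mu_\alpha(u) \to \rE_\varphi \quad \text{and} \quad \Big\| \frac1r \sum_{j = 1}^r \int \Psi_{uw_j} \, \rd\mu_\alpha(u) \Big\| \leq \frac1r.$$
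Letting $r \to \infty$, we see that $\rE_\varphi$ lies in the closed convex hull of $\{\Phi_a + \Psi_a : a \in \Ball(N)\}$. By \eqref{real-part}, Lemma \ref{central-limit} applies to the set of self-adjoint elements of $N$ of norm at most $2$. \qed

\begin{rem}\label{final}
We end with three comments on the statements.
\begin{enumerate}
\item In case (b) of Theorem \ref{thmB}, the free Haar unitaries can always be chosen in $(N^\omega)^{\varphi^\omega}$ if and only if $L = 0$ or $\sigma^\varphi_{2\pi/L}|_N = \id$. Indeed, by Lemma \ref{unitary}, this condition means that $B = \C 1$. It is sufficient by Lemmas \ref{expectation} and \ref{diagonal}. It is necessary because a Haar unitary cannot both commute with a non-scalar $u$ and be $\ast$-free from it.

\item Among subalgebras $N \subset M$ with a faithful normal conditional expectation $\rE$, assuming invariance loses nothing. If $N^\omega \subset M^\omega$ satisfies condition (2) of Theorem \ref{thmA}, apply Lemma \ref{norm} to $x$ and $\rE(x)$ with the same unitary. The averages commute with the ultrapower of $\rE$, so $\varphi(\rE(x)) = \varphi(x)$.

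\item In the tracial case, reducible inclusions are handled in \cite{Po13} by freeness with amalgamation over the relative commutant. This does not repair the failure of Theorem \ref{thmB} for faithful flows. Let $N$ be a type ${\rm III_1}$ factor and $M = N \rtimes_{\sigma^\varphi} \mathbf Q$, with canonical unitaries $u_t$. Put $D = (N^\omega)' \cap M^\omega$. For $t \neq 0$ and $d \in D$, we have $\rE_{N^\omega}(d u_t) = 0$, because $\sigma_t^{\varphi^\omega}$ is outer on the type ${\rm III_1}$ factor $N^\omega$. So $\rE_D(u_t) = 0$. A unitary $v \in N^\omega$ with $\rE_D(v) = 0$ that is free from $M$ over $D$ would therefore satisfy $\varphi^\omega(v^*\sigma_t^{\varphi^\omega}(v)) = \varphi^\omega(v^*u_tvu_t^*) = 0$ for all rational $t \neq 0$. This contradicts continuity at $t = 0$.
\end{enumerate}
\end{rem}

\end{document}
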